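\documentclass[12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Nakano positivity and the optimal $L^2$-estimate]
{Nakano positivity in terms of the optimal $L^2$-estimate of $\bar\partial$:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deng, Ning, Wang and Zhou that optimal
$L^2$-estimates of $\bar\partial$ imply a lower bound, in the sense of Nakano,
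for the curvature of a Hermitian holomorphic vector bundle. The proof rests on
the local formula for the Chern curvature and one integration by parts. It uses
no Bochner-type identity, no gluing of metrics and no approximation, and it is
the same in finite and infinite rank. It also shows that the estimates are needed
only for the powers of one fixed positive line bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the converse of H\"ormander's $L^2$-estimate of
$\dbar$ found by Deng, Ning, Wang and Zhou \cite[Theorem 1.1]{DNWZ}. We begin with
the condition that appears in their theorem.

Throughout, $(X,\omega)$ is a K\"ahler manifold of dimension $n$, and $(E,h)$ is a
holomorphic vector bundle over $X$, of finite or infinite rank, with a smooth
Hermitian metric. We fix a form
$\theta\in C^0(X,\Lambda^{1,1}T_X^*\otimes\End E)$ with $\theta^*=\theta$.
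Inequalities between such forms are meant in the sense of Nakano.

\begin{defn}\label{def:est}
Let $(A,h_A)$ be a positive Hermitian holomorphic line bundle on $X$, and put
$B_{h_A,\theta}=[i\Theta_{A,h_A}\otimes\Id_E+\theta,\Lambda_\omega]$.
We say that $(E,h)$ satisfies the \emph{$\theta$-estimate for $(A,h_A)$} if the
following holds. Whenever
$f\in C_c^\infty(X,\Lambda^{n,1}T^*_X\otimes E\otimes A)$ is $\dbar$-closed and
$i\Theta_{A,h_A}\otimes\Id_E+\theta>0$ on $\supp f$, the equation $\dbar u=f$ has a
solution $u\in L^2(X,\Lambda^{n,0}T_X^*\otimes E\otimes A)$ with
\begin{equation}\label{eq:est}
\int_X|u|^2_{h\otimes h_A}\,dV_\omega\le
\int_X\la B_{h_A,\theta}^{-1}f,f\ra_{h\otimes h_A}\,dV_\omega .
\end{equation}
\end{defn}

The right-hand side is finite because $\supp f$ is compact. The \emph{optimal
$L^2$-estimate condition} of \cite{DNWZ} is the $0$-estimate for all positive
$(A,h_A)$.

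\begin{thm}[Deng--Ning--Wang--Zhou]\label{thm:main}
Assume that $X$ carries a positive Hermitian holomorphic line bundle.
\begin{enumerate}
\item If $(E,h)$ satisfies the $\theta$-estimate for every positive $(A,h_A)$, then
$i\Theta_{E,h}\ge\theta$. In particular, the optimal $L^2$-estimate condition
implies Nakano semi-positivity.
\item Conversely, let $i\Theta_{E,h}\ge\theta$, and let $X$ admit a complete K\"ahler
metric. Then $(E,h)$ satisfies the $\theta$-estimate for every positive $(A,h_A)$
such that $E\otimes A$ is Nakano semi-positive. This includes every $(A,h_A)$ with
$i\Theta_{A,h_A}\otimes\Id_E+\theta\ge0$ on $X$, and hence all positive $(A,h_A)$
when $\theta\ge0$.
\end{enumerate}
\end{thm}

Part (2) is an immediate case of the classical existence theorem of H\"ormander and
Demailly, and it is obtained in that way both in \cite{DNWZ} and here. The
semi-positivity of $E\otimes A$ is a hypothesis of that theorem. It is not written
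out in the arXiv statement of \cite[Theorem 1.1]{DNWZ}, but it cannot be omitted; see
Remark \ref{rem:example}. The contribution of \cite{DNWZ} is part (1), which we prove
in the following stronger form.

\begin{thm}\label{thm:one}
Let $(L,h_L)$ be a positive Hermitian holomorphic line bundle on $X$. If $(E,h)$
satisfies the $\theta$-estimate for $(L^{\otimes m},h_L^{\otimes m})$ for infinitely
many $m\geq 1$, then $i\Theta_{E,h}\ge\theta$.
\end{thm}

Theorem \ref{thm:main}(1) was first proved for trivial line bundles by Deng, Ning and
Wang \cite{DNW}. The proof for vector bundles in \cite{DNWZ} takes a form $f$ with
constant coefficients near a point and pairs the equation $\dbar u=f$ with
$\alpha=B_{h_A,\theta}^{-1}f$. It then expands $\|\dbar^*\alpha\|^2$ by the
Bochner--Kodaira--Nakano identity. This produces a term $\|D'^*\alpha\|^2$, which is
controlled by a computation in normal coordinates. Since $\alpha$ is differentiated,
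$\theta$ is first taken to be $C^1$, and the general case is left to an
approximation. The local weight is realized by gluing it into a metric on a power of
a positive line bundle.

This method has been adapted to other bidegrees by Inayama \cite{Ina}, Watanabe
\cite{Wat} and Huang \cite{Hua}; see also Liu--Zhang \cite{LZ}. For $(n,n)$-forms,
Matsumura \cite{Mat} applies the Bochner formula to a cut-off holomorphic section
with Gaussian weights and obtains Griffiths positivity. All earlier proofs of
Theorem \ref{thm:main}(1) known to us pass through a Bochner-type identity.

We reverse the roles of the two forms. We choose the test form $\xi$ to be constant
near the point, put $v=\dbar^*\xi$ (with the Euclidean adjoint of a chart), and apply
the hypothesis to
\[
f=\dbar v .
\]
Then $v$ is the minimal solution of $\dbar u=f$, and $\|v\|^2$ equals the pairing of
$f$ with $\xi$. Moreover, near the point, $f$ is exactly the curvature of
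$E\otimes L^{\otimes m}$ applied to $\xi$, by the definition of curvature. So both
sides of \eqref{eq:est} are explicit, and it remains to subtract them. None of the
four steps above (Bochner identity, normal coordinates, approximation, gluing) is
needed.

Several ingredients are borrowed. Arguing by contradiction with a cut-off and a weight
that concentrates at a point comes from \cite{DNW,DNWZ}. The minimality of solutions
in the range of $\dbar^*$ is basic to H\"ormander's method \cite{Hor}, and Lemma
\ref{lem:frame} is the usual normalization in the construction of peak sections. For
a line bundle, our $v$ is locally a directional derivative of the weight. It is thus
the complex analogue of the extremal functions of the Brascamp--Lieb variance
inequality \cite{BL}.

\section{Preliminaries}

\subsection{A normalization of Hermitian metrics on a line bundle}

\begin{lem}\label{lem:frame}
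Let $(L,h_L)$ be positive, and let $z$ be coordinates centered at $x_0\in X$. Near
$x_0$ there is a holomorphic frame $e$ of $L$ whose weight
$\varphi=-\log|e|^2_{h_L}$ satisfies $\varphi(0)=0$ and $\varphi(z)>0$ for small
$z\ne0$.
\end{lem}

\begin{proof}
By Taylor's formula, the weight of any holomorphic frame $e_0$ has the form
$\re p(z)+\sum\gamma_{jk}z_j\bar z_k+O(|z|^3)$, where $p$ is a holomorphic polynomial.
The matrix $(\gamma_{jk})$ is positive definite because $L$ is positive. Take
$e=\exp(p/2)\,e_0$.
\end{proof}

\subsection{Hermitian holomorphic vector bundles in coordinates}\label{ss:coord}

Trivialize $E$ holomorphically over a chart, with fibre a Hilbert space
$(V,(\cdot,\cdot))$. Then $h$ is given by $\la s,t\ra=(Hs,t)$, where $H$ takes values
in the positive invertible operators on $V$. In infinite rank, smoothness of $H$ and
continuity of $\theta$ refer to the operator norm. We write
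$\partial_j=\partial/\partial z_j$ and $\dbar_k=\partial/\partial\bar z_k$. The Chern
curvature $\dbar(H^{-1}\partial H)$ is
\begin{equation}\label{eq:curv}
\Theta_{E,h}=\sum_{j,k}\Theta_{jk}\,dz_j\wedge d\bar z_k,\qquad
\Theta_{jk}=-\dbar_k\big(H^{-1}\partial_jH\big).
\end{equation}

On $n$-tuples $\xi=(\xi_1,\dots,\xi_n)$ of vectors of $E_x$ we use the inner product
$\la\xi,\eta\ra=\sum_j\la\xi_j,\eta_j\ra$. A form
$\tau=i\sum\tau_{jk}\,dz_j\wedge d\bar z_k$ with values in $\End E$ and $\tau^*=\tau$
defines a self-adjoint operator on such tuples, again denoted by $\tau$:
\[
(\tau\xi)_k=\sum_j\tau_{jk}\xi_j .
\]
By definition, $\tau\ge0$ in the sense of Nakano if this operator is semi-positive,
and $\tau>0$ if it is also invertible. We write $\Theta$ for the operator defined by
$i\Theta_{E,h}$.

Put $dz=dz_1\wedge\dots\wedge dz_n$ and $d\lambda=\prod_j i\,dz_j\wedge d\bar z_j$.
We identify an $(n,0)$-form $dz\otimes u$ with $u$, and an $(n,1)$-form
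$\sum_k d\bar z_k\wedge dz\otimes f_k$ with the tuple $f=(f_k)$. The equation
$\dbar u=f$ then reads $\dbar_ku=f_k$ for all $k$. The next lemma is the familiar fact
that \eqref{eq:est} does not depend on $\omega$.

\begin{lem}\label{lem:coord}
If $\tau>0$, then in any chart
\[
|u|^2_{\omega,h}\,dV_\omega=|u|^2\,d\lambda,\qquad
\la[\tau,\Lambda_\omega]^{-1}f,f\ra_{\omega,h}\,dV_\omega
=\la\tau^{-1}f,f\ra\,d\lambda .
\]
\end{lem}

\begin{proof}
At a given point, take coordinates $w$ in which $\omega=i\sum dw_j\wedge d\bar w_j$.
There $dV_\omega=d\lambda$, and $[\tau,\Lambda_\omega]$ acts on $(n,1)$-forms as the
operator $\tau$ \cite[VII, (7.1)]{Dem}. So both formulas hold in these coordinates.
Let $P=(\partial w_j/\partial z_k)$ and $J=\det P$. Passing from $w$ to $z$ replaces
$u,\,f,\,\tau,\,d\lambda$ by $Ju,\,JP^*f,\,P^*\tau P,\,|J|^{-2}d\lambda$, and this
leaves the right-hand sides unchanged.
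\end{proof}

\subsection{The $L^2$ existence theorem}

The following classical result is used only for Theorem \ref{thm:main}(2). Its
validity in infinite rank is recorded in \cite[proof of Theorem 5.1]{Lem}.

\begin{lem}[H\"ormander, Demailly; {\cite[VIII, Theorem 6.1]{Dem}}]\label{lem:HD}
Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$ which admits some complete
K\"ahler metric. Let $F$ be a Nakano semi-positive Hermitian holomorphic vector
bundle on $X$. If $f$ is a $\dbar$-closed $F$-valued $(n,1)$-form of class $L^2$ with
\[
I:=\int_X\la[i\Theta_F,\Lambda_\omega]^{-1}f,f\ra\,dV_\omega<\infty,
\]
then $f=\dbar u$ for an $F$-valued $(n,0)$-form $u$ with
$\int_X|u|^2\,dV_\omega\le I$.
\end{lem}

\section{Nakano positivity via the optimal $L^2$-estimate condition}

In this section we prove Theorem \ref{thm:one} and then Theorem \ref{thm:main}.

\subsection{From the estimate to the curvature bound}

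\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose that $i\Theta_{E,h}\ge\theta$ fails at $x_0$. Work in a chart centered at
$x_0$, with the notation of \S\ref{ss:coord} and the frame of $L$ given by Lemma
\ref{lem:frame}. Put $R=\Theta-\theta$. There are a constant tuple $a\in V^n$, a
number $c>0$ and a ball $B$ centered at $0$ such that
\[
\la Ra,a\ra\le-2c\ \text{ on }\overline B,\qquad
\varphi>0\ \text{ on }\overline B\setminus\{0\}.
\]
Fix a smaller open ball $B'$ centered at $0$ and a function $\chi\in C_c^\infty(B)$
equal to $1$ on $B'$. Set $\xi=\chi a$. Below, $m$ is a large integer for which the
hypothesis holds, and $C$ denotes constants independent of $m$.

The metric of $E\otimes L^{\otimes m}$ is given by $G=e^{-m\varphi}H$. Let
$\Phi=(\partial_j\dbar_k\varphi)$ be the operator defined by
$i\Theta_{L,h_L}\otimes\Id_E$, and put $T=m\Phi+\theta$. On $\overline B$ the operator
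$\Phi$ is uniformly positive and $\theta$ is bounded. Hence $T>0$ and
$\|T^{-1}\|\le C/m$ there.

\smallskip\noindent\emph{The test form.} Define
\[
v=-\sum_jG^{-1}\partial_j(G\xi_j)
=\sum_j\big(m(\partial_j\varphi)\xi_j-H^{-1}(\partial_jH)\xi_j-\partial_j\xi_j\big),
\qquad f_k=\dbar_kv .
\]
Extended by zero, $f=\dbar v$ is a smooth $\dbar$-closed
$E\otimes L^{\otimes m}$-valued $(n,1)$-form on $X$ with compact support in $B$.
Clearly $|f|\le Cm$. On $B'$ the tuple $\xi=a$ is constant, so \eqref{eq:curv} gives
\begin{equation}\label{eq:f}
f=(m\Phi+\Theta)a=Ta+Ra\qquad\text{on }B'.
\end{equation}

\smallskip\noindent\emph{Integration by parts.} Write $d\mu=e^{-m\varphi}d\lambda$.
By the hypothesis and Lemma \ref{lem:coord}, there is a solution of $\dbar u=f$ with
$\int_B|u|^2d\mu\le\int_B\la T^{-1}f,f\ra\,d\mu$. For any $w\in L^2(B)$ with
$\dbar w=f$, the definition of weak derivatives gives
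\[
\int_B\la w,v\ra\,d\mu=-\sum_j\int_B\big(w,\partial_j(G\xi_j)\big)\,d\lambda
=\sum_j\int_B(f_j,G\xi_j)\,d\lambda=\int_B\la f,\xi\ra\,d\mu .
\]
Taking $w=u$ and $w=v$, we obtain
\begin{equation}\label{eq:key}
0\le\int_B|u-v|^2d\mu=\int_B\big(|u|^2-\re\la f,\xi\ra\big)\,d\mu
\le\int_BQ\,d\mu,
\end{equation}
where $Q=\re\la T^{-1}f-\xi,f\ra$.

\smallskip\noindent\emph{The contradiction.} On all of $B$ we have $Q\le Cm$. On $B'$,
by \eqref{eq:f},
\[
Q=\la T^{-1}Ra,\,Ta+Ra\ra=\la Ra,a\ra+\la T^{-1}Ra,Ra\ra\le-2c+C/m\le-c .
\]
Let $\delta>0$ be the minimum of $\varphi$ on $\overline B\setminus B'$. The set
$W=\{z\in B':\varphi(z)<\delta/2\}$ is an open neighborhood of $0$ that does not
depend on $m$. Now \eqref{eq:key} yields
\[
0\le\int_BQ\,e^{-m\varphi}d\lambda\le-c\,\lambda(W)\,e^{-m\delta/2}+Cm\,e^{-m\delta},
\]
which is false for large $m$.
\end{proof}

\subsection{The characterization of Nakano positivity}

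\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Theorem \ref{thm:one}, since the powers of a positive line
bundle are positive. For part (2), let $F=E\otimes A$, and let $f$ be as in Definition
\ref{def:est}. Then $i\Theta_F\ge i\Theta_{A,h_A}\otimes\Id_E+\theta$ on $X$, and the
latter form is positive on $\supp f$. Therefore
$[i\Theta_F,\Lambda_\omega]^{-1}\le B_{h_A,\theta}^{-1}$ on $\supp f$, and Lemma
\ref{lem:HD} gives \eqref{eq:est}.
\end{proof}

\begin{rem}\label{rem:example}
In part (2), positivity of $i\Theta_{A,h_A}\otimes\Id_E+\theta$ on $\supp f$ alone
does not suffice. Let $X=\mathbb P^1$, and let $A=\mathcal O(1)$ with the
Fubini--Study metric. Choose a smooth real function $\rho$ on $X$ with
$i\partial\dbar\rho>0$ on a closed disc $K$. Put $E=A^*$, $h=h_A^{-1}e^{-\rho}$ and
$\theta=i\Theta_{E,h}$. Then $E\otimes A$ is trivial, and
$i\Theta_{A,h_A}+\theta=i\partial\dbar\rho>0$ on $K$. A smooth $(1,1)$-form $f$
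supported in $K$ with $\int_Xf\neq0$ is $\dbar$-closed. By Stokes' theorem it is not
$\dbar$-exact.
\end{rem}

\begin{rem}
If $\psi$ is a smooth strictly plurisubharmonic function on $X$, Theorem
\ref{thm:one} applies to the trivial line bundle with the metric $e^{-\psi}$. Thus, on
a domain in $\mathbb C^n$, the estimates with the Gaussian weights $e^{-m|z|^2}$,
$m=1,2,\dots$, already imply $i\Theta_{E,h}\ge\theta$.
\end{rem}

\end{document}
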